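\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HWP}{\mathrm{HWP}}

\title{The Hamilton-Waterloo Problem with Bipartite and $C_m$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform Hamilton-Waterloo problem asks for a $2$-factorization of $K_v$, less a $1$-factor when $v$ is even, into $r$ factors of $n$-cycles and $s$ factors of $m$-cycles. We solve it completely for all even $n$ and odd $m\geq 7$ with $mn\mid v$, and hence whenever such $n$ and $m$ are coprime. If $s\geq 2m+4$, the factor of $n$-cycles may be replaced by any bipartite $2$-factor. We also settle the last open cases of the problem with $4$-cycles and odd cycles.

\medskip\noindent\emph{Keywords:} $2$-factorizations, Hamilton-Waterloo Problem, Oberwolfach Problem, cycle decompositions
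\end{abstract}

\section{Introduction}

A \emph{factor} of a graph is a spanning subgraph, and a \emph{factorization} is a partition of the edge set into factors. A \emph{$C_m$-factor} is a factor whose components are $m$-cycles. An \emph{$\{F^r,C_m^s\}$-factorization} consists of $r$ copies of a $2$-factor $F$ and $s$ $C_m$-factors. For even $v$, we write $K_v-I$ for the complete graph with a $1$-factor removed.

The \emph{Oberwolfach Problem} asks for a factorization of $K_v$ or $K_v-I$ into copies of one given $2$-factor. The \emph{Hamilton-Waterloo Problem} prescribes two $2$-factors and the number of copies of each. Its uniform version, with $r$ $C_n$-factors and $s$ $C_m$-factors, is denoted by $(n,m)$-$\HWP(v;r,s)$. The following conditions are necessary.

\begin{lem}[\cite{adams}]\label{nec}
If $r,s>0$ and $(n,m)$-$\HWP(v;r,s)$ has a solution, then $n\mid v$, $m\mid v$ and $r+s=\lfloor (v-1)/2\rfloor$.
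\end{lem}

The work of Glock, Joos, Kim, K\"uhn and Osthus \cite{glock} and of Keevash and Staden \cite{keevash} solves the problem for all sufficiently large $v$, without an explicit bound. Results valid for every order are scarcest when the cycle lengths have different parities; see the survey \cite{survey}.

Let $n$ be even and $m$ odd. Odaba\c{s}{\i} and \"Ozkan \cite{OO}, extending \cite{KO}, solved the case $n=4$, $m\geq 5$, except possibly when $r=2$ and $v=8m$. The case $(n,m)=(4,3)$ is complete \cite{BB,DQS,OO,WCC}. Wang and Cao \cite{WC8} solved the case $n=8$ except possibly when $r\in\{1,2\}$, or when $16\mid v$ and $r\in\{4,5,6\}$. They also have partial results for $n=16$ \cite{WC16}.

The results for general $n$ need the lengths to have a common divisor. Burgess, Danziger and Traetta \cite{BDT} treat $m\mid n$ with $v>6n>36m$ and $r\geq 3$. Keranen and Pastine \cite{KP} and Burgess, Danziger, Pastine and Traetta \cite{BDPT} treat $\gcd(n,m)\geq 3$ under further divisibility conditions on $v$.

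Our main result needs no common divisor and has no exceptional values of $r$ or $s$.

\begin{thm}\label{main}
Let $n\geq 4$ be even, let $m\geq 7$ be odd, and let $mn\mid v$. For all positive integers $r$ and $s$, a solution to $(n,m)$-$\HWP(v;r,s)$ exists if and only if $r+s=\frac{v-2}{2}$. In particular, if $\gcd(n,m)=1$, then the conditions of Lemma~\ref{nec} are sufficient.
\end{thm}

Most cases follow from a theorem in which the even cycles have arbitrary lengths.

\begin{thm}\label{bip}
Let $m\geq 7$ be odd, let $2m\mid v$, and let $F$ be any bipartite $2$-regular graph of order $v$. Let $r\geq 0$ and $r+s=\frac{v-2}{2}$, where $s\geq 2m$ if $v\equiv 2\pmod 4$ and $s\geq 2m+4$ if $4\mid v$. Then $K_v-I$ has an $\{F^r,C_m^s\}$-factorization.
\end{thm}

We also remove all the exceptions from the main theorem of \cite{OO}.

\begin{thm}\label{four}
For all positive integers $r,s$ and odd $m\geq 3$, a solution to $(4,m)$-$\HWP(v;r,s)$ exists if and only if $4m\mid v$ and $r+s=\frac{v-2}{2}$.
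\end{thm}

As in \cite{OO,WC8}, we split the vertices into parts and factorize blown-up cycles. In those papers the edges inside the parts go to the even cycles or to $I$, which is an obstacle when $r$ is small. The main new step is to put these edges into $m$-cycles (Lemmas~\ref{flat} and~\ref{three}).

\section{Preliminary Results}

We write $\oplus$ for an edge-disjoint union and $tG$ for $t$ disjoint copies of $G$. The complete equipartite graph with $b$ parts of size $a$ is $K_{a:b}$. The graph $G[k]$ arises from $G$ by replacing each vertex with $k$ independent vertices and each edge with $K_{k,k}$. We use Walecki's Hamilton decompositions of $K_v$ and $K_v-I$, and the following results.

\begin{lem}[H\"aggkvist \cite{hagg}]\label{hagg}
For any bipartite $2$-regular graph $F$ of order $2k\geq 6$, the graph $C_k[2]$ decomposes into two copies of $F$.
\end{lem}

\begin{thm}[Bermond, Favaron and Mah\'eo \cite{BFM}]\label{bfm}
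Every connected $4$-regular Cayley graph on a finite abelian group decomposes into two Hamilton cycles.
\end{thm}

\begin{thm}[Hall \cite{hall}]\label{hall}
If $b_1,\dots,b_y\in\Z_y$ have sum $0$, then there are orderings $a_1,\dots,a_y$ and $a'_1,\dots,a'_y$ of $\Z_y$ with $a_i+a'_i=b_i$ for all $i$.
\end{thm}

\begin{thm}\label{known}
Let $m\geq 5$ be odd and $k\geq 1$.
\begin{itemize}
\item[(a)] \emph{\cite{CNT,piot}} If $k\neq 2$, then $C_m[k]$ has a $C_m$-factorization.
\item[(b)] \emph{\cite{BS}} For every $l\geq 3$, the graph $C_l[k]$ has a Hamilton decomposition.
\item[(c)] \emph{\cite{BDT}} $C_m[k]$ has a $\{C_m^1,C_{mk}^{k-1}\}$-factorization. If $k\geq 3$ is odd, it also has a $\{C_m^3,C_{mk}^{k-3}\}$-factorization.
\item[(d)] \emph{\cite{liu}} If $n\geq 4$ is even and $t\geq 2$, then $K_{mn:t}$ has a $C_n$-factorization.
\end{itemize}
\end{thm}

From now on $m=2h+1\geq 5$ and $v=2my$ with $y\geq 3$. The vertex set of $K_v$ is $\Z_m\times\Gamma$, where $\Gamma$ is $\Z_{2y}$ or $\Z_y\times\Z_2$. The set $\{i\}\times\Gamma$ is \emph{column} $i$. Each element of $\Z_y$ has two \emph{lifts} under the natural projection $\Gamma\to\Z_y$. Two vertices of a column with the same projection are \emph{twins}, and $T$ is the $1$-factor joining twins. Thus
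\[
K_v=K_{my}[2]\oplus T,
\]
where $K_{my}$ has vertex set $\Z_m\times\Z_y$. For $1\leq e<y/2$, let $G_e$ be the $2$-factor of $K_{my}$ with edges $(i,x)(i,x+e)$.

Let $A$ be $\Gamma$ or $\Z_y$. For an arc $(i,j)$ of $K_m$ and $\gamma\in A$, the matching of \emph{gain} $\gamma$ consists of the edges $(i,g)(j,g+\gamma)$ with $g\in A$. Reversing the arc negates the gain.

Let $D$ be an oriented Hamilton cycle of $K_m$. A \emph{row} over $A$ on $D$ is the union of one such matching for each arc of $D$. Its \emph{sum} is the sum of its gains. A row is a $2$-factor whose cycles have length $m$ times the order of its sum, so a row of sum $0$ is a $C_m$-factor. This is the row-sum method of \cite{BDT,BDPT}.

Unless we say otherwise, rows are over $\Gamma$. If $G$ is a row over $\Z_y$, we call $G[2]$ a \emph{double row}, with the same gains and sum as $G$. It uses both lifts of each of its gains.

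The next two lemmas supply the bipartite factors. The pairing of consecutive gains in part (b) below follows \cite{BDT}.

\begin{lem}\label{double}
Let $F$ be a bipartite $2$-regular graph of order $v$. Let $G$ be a row over $\Z_y$ with gains $d_1,\dots,d_m$ and sum $\sigma$. Each of the following graphs has an $F$-factorization:
\begin{itemize}
\item[(a)] $G[2]$, if $\sigma$ generates $\Z_y$;
\item[(b)] $(G\oplus G')[2]$, where $G'$ is the row with gains $d_1+1,\dots,d_m+1$;
\item[(c)] $(G\oplus G_e)[2]$, if $\sigma$ and $e$ together generate $\Z_y$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $G$ is a Hamilton cycle of $K_{my}$. For (b) and (c), let $\varphi$ move each vertex one step forward along $G$, and let $\psi(i,x)=(i,x+1)$. These permutations commute and generate a transitive, hence regular, abelian group in which $\varphi^m=\psi^\sigma$. The graphs $G\oplus G'$ and $G\oplus G_e$ are the Cayley graphs of this group given by $\{\varphi,\varphi\psi\}$ and $\{\varphi,\psi^e\}$. Both are connected and $4$-regular, so Theorem~\ref{bfm} splits them into Hamilton cycles. In all three cases Lemma~\ref{hagg} finishes the proof.
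\end{proof}

\begin{lem}\label{ladder}
Let $H$ be a row whose projection to $\Z_m\times\Z_y$ has cycles of length $l$. Then each component of $H\oplus T$ contains every bipartite $2$-regular graph of order $2l$.
\end{lem}

\begin{proof}
Suppose cycles of lengths $2k_1,2k_2,\dots$ are wanted. Cut a cycle of the projection into paths with $k_1,k_2,\dots$ vertices. Over each of these paths lie two disjoint paths of $H$. The edges of $T$ at the two ends close them into a cycle of the required length.
\end{proof}

Since $H\oplus T$ is cubic, the edges left over form a $1$-factor, which will serve as $I$. A switch of this kind for $4$-cycles appears in \cite{OO}.

\section{When $s$ is large}

In this section $\Gamma=\Z_{2y}$. The \emph{length} of an edge $ij$ of $K_m$ is the element of $\{1,\dots,h\}$ congruent to $\pm(i-j)$ modulo $m$. An edge is \emph{long} if its length is at least $3$.

For $1\leq e<y/2$, a pair $\{d,d+e\}\subseteq\Z_y$ is \emph{admissible for $e$} if $e$ has even order in $\Z_y$ or $2d+e=0$. An admissible pair stays admissible if it is negated or, for even $y$, translated by $y/2$.

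\begin{lem}\label{flat}
Let $E$ be a set of $u$ integers $e$ with $1\leq e<y/2$. Suppose that a set of $4u$ gains is given on each edge of $K_m$, such that
\begin{itemize}
\item[(a)] on an edge of length $1$, they are the lifts of $2u$ elements of $\Z_y$;
\item[(b)] on an edge of length $2$, they are the lifts of the elements of $u$ disjoint pairs, one admissible pair for each $e\in E$.
\end{itemize}
Then the matchings with these gains, together with the graphs $G_e[2]$ for $e\in E$, can be factorized into $2mu$ $C_m$-factors.
\end{lem}

\begin{proof}
Each $m$-cycle will begin with an edge inside a column, run in two parallel strands through $h-1$ further columns, and close at a single vertex.

\medskip\noindent\textbf{Step 1: matchings in a doubled $2$-regular graph.}
Let $G$ be $2$-regular. At each vertex $w$ of $G$, choose one of the two bijections between the edges at $w$ and the twins over $w$. These choices define a perfect matching of $G[2]$ with exactly one edge over each edge of $G$.

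Take four such matchings, numbered $1$ to $4$. Suppose that at every vertex two of them make one choice and two make the other. Each vertex then has a \emph{splitting}, which is $12|34$, $14|23$ or $13|24$. If adjacent vertices have different splittings, then the four edges over each edge of $G$ are distinct, and the four matchings partition $G[2]$.

\medskip\noindent\textbf{Step 2: the edges of length $2$.}
Fix $e\in E$. If $e$ has even order, let $S=\emptyset$. Otherwise let $S\subseteq\Z_y$ be a set of coset representatives for $\langle e\rangle$. If $y$ is even, then $y/2\notin\langle e\rangle$, and we choose $S$ with $S+y/2=S$.

Colour the cycles of $G_e$ properly, using $13|24$ on $\Z_m\times S$ and the other two splittings elsewhere. By Step 1 this gives a $1$-factorization $Q_1,\dots,Q_4$ of $G_e[2]$.

Let $\{d,d+e\}$ be the pair for $e$ on the arc $(i,i+2)$. Let $B$ be the $2$-regular bipartite subgraph of $K_{my}$ with these two gains. No edge of $B$ has both ends in $\Z_m\times S$. Indeed, if $e$ has odd order, then the gains are $\pm d$. Here $d$ is a nonzero element of $\langle e\rangle$, possibly increased by $y/2$, so $S\cap(S\pm d)=\emptyset$.

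The two neighbours in $B$ of any vertex are adjacent in $G_e$. We identify an edge $ww'$ of $B$, seen from $w$, with the edge of $G_e$ from $w$ to the other neighbour of $w'$. This matches the two edges of $B$ at $w$ with the two edges of $G_e$ at $w$.

Now define matchings $M_1,\dots,M_4$ of $B[2]$. In column $i$, let $M_1$ and $M_3$ copy the choices of $Q_1$ and $Q_3$. In column $i+2$, let $M_2$ and $M_4$ copy those of $Q_2$ and $Q_4$. The two copied choices agree exactly at the vertices of $\Z_m\times S$. So the other choices can be made to give the splitting $13|24$ at those vertices, $12|34$ in the rest of column $i$, and $14|23$ in the rest of column $i+2$. By Step 1, the four matchings partition $B[2]$.

For $a=1,3$, the matching $M_a$ joins the ends of each edge of $Q_a$ in column $i$ to the two twins over their common neighbour in $B$. We obtain disjoint paths of length $3$ which cover both columns and whose ends are the twin pairs of column $i+2$. Call this set of paths a \emph{cap from $i$ to $i+2$}. In the same way, $a=2,4$ give two caps from $i+2$ to $i$.

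Hence, for each $e$, there are two caps from every $i$ to $i+2$ and two from every $i$ to $i-2$. Together the caps partition the graphs $G_e[2]$ and the given matchings on the edges of length $2$.

\medskip\noindent\textbf{Step 3: the factors.}
Put $q_k=(-1)^kk$ and consider the Walecki-type Hamilton path
\[
P=(-q_h,\dots,-q_1,0,q_1,\dots,q_h)
\]
of $K_m$. The differences $q_k-q_{k-1}=\pm(2k-1)$, $1\leq k\leq h$, give each length once. So the translates $P+a$, $a\in\Z_m$, cover every edge of $K_m$ twice. The two middle edges of a translate have length $1$. Its end edges have length $2$ and lead inward by $+2$ at one end and by $-2$ at the other. All its other edges are long.

We build two factors for each $a\in\Z_m$ and $e\in E$.
\begin{itemize}
\item At each end of $P+a$, each factor takes one of the two caps for $e$ along the end edge.
\item On each long edge of $P+a$, each factor takes one of the given matchings. There are $4u$ matchings for the $4u$ factors using that edge, and each matching sends twins to twins.
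\item On the edge $\{a,a+1\}$, assign the $2u$ elements in (a) bijectively to the pairs $(a,e)$ and $(a+1,e)$, $e\in E$. The elements assigned to $(a,e)$ on its two middle edges join each twin pair of column $a$ completely to one twin pair of column $a+1$ and one of column $a-1$. The first factor joins one twin to the pair in column $a+1$ and the other twin to the pair in column $a-1$. The second factor does the opposite.
\end{itemize}
Every edge is used exactly once. Every cycle has two vertices in each of $h$ columns and one vertex in column $a$, so its length is $m$.
\end{proof}

When $y=2z$ is even, the graphs $G_e[2]$ and $T$ miss the $C_4$-factor $J$ with edges $(i,g)(i,g+z)$. It is absorbed separately.

\begin{lem}\label{three}
Let $m\geq 7$ and $y=2z$, and let $(w_0,w_1,\dots,w_{m-1})$ be a Hamilton cycle of $K_m$. Let $R$ be the row on it with gain $z$ on $(w_1,w_2)$, gain $-z$ on $(w_4,w_5)$ and gain $0$ elsewhere. Let $R'$ be the row on $(w_0,w_2,w_4,\dots)$ with all gains $z$. Then $R\oplus R'\oplus J$ can be factorized into three $C_m$-factors.
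\end{lem}

\begin{proof}
It is enough to treat one coset $g+\langle z\rangle$. Write $i_a$ for $(w_i,g+az)$, where $i\in\Z_m$ and $a\in\Z_4$. Consider the $m$-cycles
\begin{align*}
X(i,a)&=\big(i_a,(i+2)_{a+1},(i+2)_a,(i+4)_{a+1},(i+4)_a,\dots,(i-1)_{a+1},(i-1)_a\big),\\
Y(i,a)&=\big(i_{a+1},(i+1)_{a+1},(i+1)_a,(i+3)_{a+1},(i+3)_a,\dots,(i-2)_{a+1},(i-2)_a\big).
\end{align*}
Together they cover the vertices with subscript $a$ or $a+1$. Their edges are $j_aj_{a+1}$ for $j\neq i$, the edges $j_a(j+2)_{a+1}$ for $j\neq i-1$, and the two edges $(i-1)_ai_a$ and $i_{a+1}(i+1)_{a+1}$.

Taking $i=0$ with $a=0,2$ gives one factor, and $i=3$ with $a=1,3$ gives a second, edge-disjoint from the first. The remaining edges form the four $m$-cycles
\begin{align*}
&\big((-1)_a,1_{a+1},2_{a+2},3_{a+2},3_{a+1},4_{a+1},5_a,\dots,(m-2)_a\big), &&a=0,2,\\
&\big((-1)_a,0_a,0_{a-1},1_{a-1},2_a,4_{a+1},5_a,\dots,(m-2)_a\big), &&a=1,3. \qedhere
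\end{align*}
\end{proof}

Lemma~\ref{flat} puts no condition on the gains on long edges. We use this freedom to control the sums of the remaining rows.

\begin{lem}\label{ham}
For odd $m\geq 7$, the graph $K_m$ has a Hamilton decomposition $D_1,\dots,D_h$ in which every cycle has at least two long edges, and in which $D_1=(w_0,w_1,w_2,\dots)$ and $D_2=(w_0,w_2,w_4,\dots)$ for some ordering $w_0,\dots,w_{m-1}$ of $\Z_m$.
\end{lem}

\begin{proof}
For $m=7$, take $(0,3,6,5,4,2,1)$, $(0,6,4,1,3,5,2)$ and $(0,5,1,6,2,3,4)$.

For $m\geq 9$, start with the cycles $D_1$ and $D_2$ formed by lengths $1$ and $2$. Decompose the long edges into Hamilton cycles by applying Theorem~\ref{bfm} to the lengths $\{3,4\},\{5,6\},\dots$. If $h$ is left over, it forms a Hamilton cycle by itself. Now interchange the vertices $0$ and $3$ in all the cycles. Then $D_1$ has the long edges $\{3,-1\}$ and $\{0,4\}$, and $D_2$ has the long edges $\{3,-2\}$ and $\{0,5\}$. Every other cycle keeps at least $m-4$ of its edges.
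\end{proof}

\begin{lem}\label{rows}
Let $D$ be an oriented Hamilton cycle of $K_m$ with at least two long edges. Let $L\subseteq\Z_y$ with $0\in L$ and $c=|L|\leq y-2$. Let $0\leq\rho\leq c$ and $\sigma_1,\sigma_2\in\Gamma$. Then there are rows $R_1,\dots,R_{2\rho}$ and $c-\rho$ double rows on $D$, all edge-disjoint, such that:
\begin{itemize}
\item[(i)] each double row has sum $1$; if $\rho\geq 1$, then $R_1$ and $R_2$ have sums $\sigma_1$ and $\sigma_2$, and the other rows have sum $0$;
\item[(ii)] on each arc that is not long, the gains used are the lifts of $L+w$ or of $-L+w$, for some $w\in\Z_y$ with $2w=0$.
\end{itemize}
If $y$ is even and $\rho\geq 1$, then the gains of $R_1$ may be prescribed to be any multiples of $y/2$ with sum $\sigma_1$.
\end{lem}

\begin{proof}
Number the arcs of $D$ from $1$ to $m$, in any order, so that arcs $m-1$ and $m$ are long. Write $L=\{l_1=0,l_2,\dots,l_c\}$. We first assign the gains on arcs $1,\dots,m-2$.
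\begin{itemize}
\item For $\rho<j\leq c$, one double row gets $-l_j$ on arc $2$ and $l_j$ on the other arcs.
\item For $1\leq j\leq\rho$, the rows $R_{2j-1}$ and $R_{2j}$ get the two lifts of $l_j$ on each of the arcs $3,\dots,m-2$.
\item For $1\leq j\leq\rho$, the rows $R_{2j}$ and $R_{2j+1}$ get the two lifts of $l_{j+1}$ on arc $1$. Here $R_{2\rho+1}$ means $R_1$ and $l_{\rho+1}$ means $l_1$. If one of these two rows has gain $\gamma$ on arc $1$, it gets $-\gamma+jy$ on arc $2$.
\end{itemize}
Let $2\leq j\leq\rho$. The contributions of arcs $1$ and $2$ to $R_{2j-1}$ and $R_{2j}$ differ by $y$. So do the contributions of arcs $3,\dots,m-2$, because $m-4$ is odd. These two rows therefore have the same sum so far.

Consider the following objects: each double row, each pair $\{R_{2j-1},R_{2j}\}$ with $2\leq j\leq\rho$, and, if $\rho\geq 1$, each of $R_1$ and $R_2$. There are at most $c+1<y$ of them. For the $i$th object, let $b_i\in\Z_y$ be its required sum minus its sum so far, reduced modulo $y$. Extend the $b_i$ to $y$ elements with sum $0$, and apply Theorem~\ref{hall}.

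A double row takes $a_i$ and $a'_i$ on the last two arcs. A single row, or the first row of a pair, takes lifts $\lambda,\mu$ of $a_i,a'_i$ that give it the required sum in $\Gamma$. The second row of a pair takes $\lambda+y$ and $\mu+y$. The $a_i$ are distinct and so are the $a'_i$, so no edge is used twice. Now (i) and (ii) hold with $w=0$.

Finally, $R_1$ has gain $0$ or $y$ on each of the arcs $1,\dots,m-2$. On each arc $k$, translate all the gains by the element $\tau_k$ that gives $R_1$ its prescribed gain. Since $\sum\tau_k=0$, no sum changes. For $k\leq m-2$, the element $\tau_k$ is a multiple of $y/2$, so (ii) still holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
Write $v=2my$, so that $r+s=my-1$. The hypothesis on $s$ forces $y\geq 3$.

For $1\leq e<y/2$, define the following variant of the patterned starter:
\[
P_e=\{-e/2,\ e/2\}\quad(e\text{ even}),\qquad
P_e=\Big\{\Big\lceil\frac{y-e}{2}\Big\rceil,\ \Big\lceil\frac{y+e}{2}\Big\rceil\Big\}\quad(e\text{ odd}).
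\]
The pair $P_e$ is admissible for $e$. The pairs with $e$ even are disjoint and lie in $(0,y/4)\cup(3y/4,y)$. Those with $e$ odd are disjoint and lie in $(y/4,3y/4]$. So all the pairs are disjoint, and none contains $0$.

We next choose parameters $u,b,\rho$ and $\eta\in\{0,1\}$. In both cases below, $1\leq u<y/2$. We put $c=y-2u$, and note that $b=s-2mu\leq mc-1$.

\medskip\noindent\textbf{Case 1:} $y$ is odd.
Let $u=\lfloor s/2m\rfloor$, so that $0\leq b\leq 2m-1$. Write $b=2\rho-\eta$. Then $\rho\leq m$, and $\rho\leq h$ if $c=1$.

\medskip\noindent\textbf{Case 2:} $y$ is even.
Let $u=\lfloor (s-4)/2m\rfloor$, so that $4\leq b\leq 2m+3$. Write $b=2\rho+1-\eta$. Then $2\leq\rho\leq m+1$, and $\rho\leq 2h$ if $c=2$.

\medskip
The quantity $hc-\lfloor (c-1)/2\rfloor$ equals $h$ for $c=1$ and $2h$ for $c=2$. It is at least $3h-1\geq m+1$ for $c\geq 3$. So in both cases
\begin{equation}\label{room}
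hc-\rho\geq\lfloor (c-1)/2\rfloor .
\end{equation}
Write $\rho=\rho_1+\dots+\rho_h$ with $0\leq\rho_i\leq c$. Choose $\rho_1\geq 1$ if $\rho\geq 1$, and also $\rho_2\geq 1$ in Case 2. Let $E=\{1,\dots,u\}$ and $L=\Z_y\setminus\bigcup_{e\in E}P_e$, so that $|L|=c\leq y-2$.

Apply Lemma~\ref{rows}, with $L$ and $\rho_i$, to each cycle $D_i$ of Lemma~\ref{ham}. We ask for all $2\rho$ rows to have sum $0$, with two modifications:
\begin{itemize}
\item if $\eta=1$, then the row $R_2$ on $D_1$ has sum $1$, and we call it $H$;
\item in Case 2, the rows $R_1$ on $D_1$ and $D_2$ are the rows $R$ and $R'$ of Lemma~\ref{three}.
\end{itemize}

Each edge of $K_m$ has $2y-2c=4u$ unused gains. On an edge that is not long, they are the lifts of the pairs $P_e+w$, or of the pairs $-P_e+w$, for $e\in E$. By Lemma~\ref{flat}, the unused matchings and the graphs $G_e[2]$, $e\in E$, give $2mu$ $C_m$-factors.

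In Case 1 the rows of sum $0$ give $2\rho-\eta=b$ more. In Case 2, the graph $R\oplus R'\oplus J$ gives three more by Lemma~\ref{three}. The rows other than $R$, $R'$ and $H$ give $2\rho-2-\eta$, again for a total of $b$. We now have exactly $s$ $C_m$-factors.

There remain $hc-\rho$ double rows of sum $1$, the $\lfloor(c-1)/2\rfloor$ graphs $G_e[2]$ with $e\notin E$, the $1$-factor $T$, and $H$ if $\eta=1$. By \eqref{room}, each of these graphs $G_e[2]$ can be paired with its own double row. Lemma~\ref{double}(c) factorizes the pairs into copies of $F$, and Lemma~\ref{double}(a) does the same for the other double rows.

If $\eta=0$, take $I=T$. If $\eta=1$, Lemma~\ref{ladder} splits $H\oplus T$ into a copy of $F$ and a $1$-factor $I$.
\end{proof}

\section{When $s$ is small}

In this section $m\geq 7$, $v=mn$, $n=2y\geq 6$ and $\Gamma=\Z_y\times\Z_2$. We apply Lemmas~\ref{hagg}, \ref{double} and~\ref{ladder} with $F=mC_n$. Any Hamilton decomposition $D_1,\dots,D_h$ of $K_m$ gives
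\begin{equation}\label{split}
K_v=D_1[n]\oplus\dots\oplus D_h[n]\oplus mK_n,
\end{equation}
and $mK_n-T$ has a $C_n$-factorization.

A factorization of $D_i[n]\cong C_m[n]$ has \emph{type $b$} if it consists of $b$ $C_m$-factors and $n-b$ $C_n$-factors. It has \emph{type $b^*$} if it consists of $b$ $C_m$-factors, $n-b-1$ $C_n$-factors, and one row whose sum projects to a generator of $\Z_y$.

The following observation is a variant of a lemma in \cite{WC8}.

\begin{lem}\label{zig}
Suppose two rows on the same cycle have gains $(d_k,1)$ and $(d'_k,1)$, $1\leq k\leq m$, where every $d_k-d'_k$ generates $\Z_y$. Then their union has a $C_n$-factorization.
\end{lem}

\begin{proof}
On each arc the two matchings form two $n$-cycles. One covers $\Z_y\times\{0\}$ in the first column and $\Z_y\times\{1\}$ in the second. The cycles of this kind form one factor, and the others form the second.
\end{proof}

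\begin{lem}\label{types}
The graph $C_m[n]$ has factorizations of types $0$, $n$ and $1^*$. If $4\mid n$, it also has factorizations of types $4$, $3^*$ and $\omega$, where $\omega=8$ if $8\mid n$ and $\omega=12$ otherwise.
\end{lem}

\begin{proof}
Type $n$ is Theorem~\ref{known}(a). For even $d\mid n$, the graph $C_{mn/d}[d]\cong C_{mn/d}[d/2][2]$ has a $C_n$-factorization by Theorem~\ref{known}(b) and Lemma~\ref{hagg}. Taking $d=n$ gives type $0$.

For $d=4$ or $8$, write $C_m[n]\cong C_m[n/d][d]$ and factorize $C_m[n/d]$ by Theorem~\ref{known}(c). Each Hamilton cycle gives $d$ $C_n$-factors, and each $C_m$-factor gives $d$ $C_m$-factors by Theorem~\ref{known}(a). One $C_m$-factor yields types $4$ and $8$. Three $C_m$-factors, with $d=4$, yield type $12$ when $n/4$ is odd.

For type $1^*$, put $\delta_k=(-1)^{k+1}$, so that $\sum\delta_k=1$. The row with all gains $(0,0)$ is a $C_m$-factor, and the row with gains $(\delta_k,0)$ has sum $(1,0)$. Lemma~\ref{zig} applies to the rows with gains $(0,1)$ and $(\delta_k,1)$. If $y$ is odd, apply Lemma~\ref{double}(a) to the double row with gains $-\delta_k$. On each arc, the unused gains are now the lifts of an even number of consecutive elements of $\Z_y$. Group these into consecutive pairs and apply Lemma~\ref{double}(b).

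For type $3^*$, use the following gains on the first three arcs.
\[
\begin{array}{l|ccc|c}
 & \text{arc }1 & \text{arc }2 & \text{arc }3 & \text{sum}\\ \hline
C_m\text{-factor} & (-2,0) & (1,1) & (1,1) & (0,0)\\
C_m\text{-factor} & (-1,0) & (1,0) & (0,0) & (0,0)\\
C_m\text{-factor} & (0,0) & (-1,0) & (1,0) & (0,0)\\
\text{extra row} & (0,1) & (0,0) & (-1,0) & (-1,1)\\
\text{row for Lemma~\ref{zig}} & (-2,1) & (-1,1) & (-1,1) & \\
\text{row for Lemma~\ref{zig}} & (-1,1) & (0,1) & (0,1) & \\
\text{double row} & 1 & 2 & -2 & 1
\end{array}
\]
On arcs $4,6,\dots$ repeat the gains of arc $1$, and on arcs $5,7,\dots$ use their negatives. This does not change the sums. Each arc uses the lifts of four consecutive elements of $\Z_y$, and $y\geq 4$ is even. So Lemma~\ref{double}(a) and (b) complete the factorization as before.
\end{proof}

\begin{lem}\label{oddy}
If $y$ is odd and $b$ is even with $0\leq b\leq n-2$, then $D_1[n]\oplus G_1[2]$ has a $\{C_m^b,C_n^{n+2-b}\}$-factorization.
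\end{lem}

\begin{proof}
For $j\in\Z_y$, let $S_j$ be the double row with gains $j,j,-2j,j,-j,\dots,j,-j$. These double rows have sum $0$ and partition $D_1[n]$. By Lemma~\ref{double}(c), $S_0\oplus G_1[2]$ has a $C_n$-factorization. It now suffices to show, for $j=1,3,\dots,y-2$, that $S_j\oplus S_{j+1}$ can give zero, two or four $C_m$-factors, with its other factors being $C_n$-factors.

For zero, exchange the gains of $S_j$ and $S_{j+1}$ on the first arc. The sums become $\pm 1$, and Lemma~\ref{double}(a) applies.

For two, split each double row into two rows with constant second coordinate. The two rows with second coordinate $0$ are $C_m$-factors. Lemma~\ref{zig} applies to the other two, since $1$ and $2$ both generate $\Z_y$.

For four, keep these four rows except on arcs $4$ and $5$. Without those arcs, two rows have sum $(0,0)$ and two have sum $(0,1)$. On arcs $4$ and $5$, give the first two the gains $(j,\varepsilon),(-j,\varepsilon)$ for $\varepsilon=0,1$. Give the other two the gains $(j+1,\varepsilon),(-j-1,\varepsilon+1)$ for $\varepsilon=0,1$. All four sums are then zero.
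\end{proof}

\begin{lem}\label{two}
Let $4\mid n$. Given starred factorizations of $D_1[n]$ and $D_2[n]$, the second can be relabelled so that their two extra rows, together with $T$, split into two $C_n$-factors and a $1$-factor.
\end{lem}

\begin{proof}
Let $H$ be one of the extra rows. Number the vertices of its projection $0,1,\dots,my-1$ in cyclic order, so that each column is a residue class modulo $m$. The $C_n$-factor from Lemma~\ref{ladder} uses $T$ only at the positions congruent to $0$ or $-1$ modulo $y$.

Let $g=\gcd(m,y)$. If $g=1$, each column contains two such positions. If $g>1$, then $0\not\equiv-1\pmod g$, so each column contains at most $g$ of them. As $y\geq 4$ is even and $g$ is odd, the factor uses at most $y/2$ edges of $T$ in each column.

Permuting twin pairs within columns preserves both $T$ and $D_2[n]$. Apply such a permutation to the second factorization so that the two $C_n$-factors use different edges of $T$. Removing them from the $5$-regular union of the two rows and $T$ leaves a $1$-factor.
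\end{proof}

\begin{thm}\label{small}
Let $m\geq 7$ be odd and $n\geq 6$ even. Let $1\leq s\leq 2m-1$ if $n\equiv 2\pmod 4$, and $1\leq s\leq 2m+3$ if $4\mid n$. Then $(n,m)$-$\HWP(mn;\frac{mn-2}{2}-s,s)$ has a solution.
\end{thm}

\begin{proof}
We choose types for the $h\geq 3$ graphs $D_i[n]$ in \eqref{split}, using type $0$ wherever none is named. Extra rows are combined with $T$ by Lemma~\ref{ladder} or Lemma~\ref{two}. If there is no extra row, we take $I=T$.

\medskip\noindent\textbf{Case 1:} $n\equiv 2\pmod 4$, so $s\leq 4h+1$.

Write $s=qn+b+\eta$, where $b$ is even, $0\leq b\leq n-2$ and $\eta\in\{0,1\}$. Use type $n$ on $q$ of the graphs, and type $1^*$ on another if $\eta=1$. If $b>0$, use Lemma~\ref{oddy} on one more. The rest of $mK_n-T$ then still has a $C_n$-factorization, because $K_y$ has a Hamilton decomposition containing the cycle $(0,1,\dots,y-1)$.

There are enough graphs if $q\leq h-2$. Otherwise $6(h-1)\leq s\leq 4h+1$, which forces $h=3$, $q=2$ and $b=0$, and again there are enough.

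\medskip\noindent\textbf{Case 2:} $4\mid n$, so $s\leq 4h+5$.

Any $w\geq 2$ graphs can supply $4k$ $C_m$-factors for each $k\leq w+2$. For $k\leq w$, use type $4$ on $k$ graphs. For $k=w+1$ or $w+2$, use two more types as follows:
\begin{itemize}
\item if $\omega=8$, take $(8,4)$ or $(8,8)$, respectively, on two graphs;
\item if $\omega=12$, take $(12,0)$ or $(12,4)$, respectively, on two graphs.
\end{itemize}
The other $w-2$ graphs get type $4$.

Write $s=4k+j$ with $0\leq j\leq 3$. If $j\neq 2$, then $k\leq h+1$. Use type $0$, $1^*$ or $3^*$ on one graph, according to $j$, and obtain $4k$ factors from the other $h-1$.

If $j=2$, then $k\leq h$. For $h\geq 4$, use type $1^*$ twice and obtain $4k$ factors from the other $h-2$ graphs. For $h=3$, the values $s=2,6,10$ come from the types $(1^*,1^*,0)$, $(1^*,1^*,4)$ and $(3^*,3^*,4)$. The value $s=14$ comes from $(3^*,3^*,8)$ if $\omega=8$, and from $(1^*,1^*,12)$ if $\omega=12$.
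\end{proof}

\section{Proof of Main Result and Conclusion}

One small case is needed for Theorem~\ref{four}.

\begin{lem}\label{forty}
A solution to $(4,5)$-$\HWP(40;2,17)$ exists.
\end{lem}

\begin{proof}
Take $m=5$, $y=4$ and $\Gamma=\Z_8$. On the $5$-cycle of edges of length $1$, the gains $0,2,4,6$ form two copies of $C_5[4]$. These give four $C_5$-factors. On the $5$-cycle of edges of length $2$, take the rows with gains
\[
(0,0,0,0,0),\quad(1,3,4,1,7),\quad(4,7,5,4,4),\quad(5,4,1,5,3).
\]
The first three have sum $0$ and are $C_5$-factors. The fourth has sum $2$, so its projection consists of $10$-cycles. By Lemma~\ref{ladder}, this row and $T$ give a $C_4$-factor and a $1$-factor. The graph $J$ is a second $C_4$-factor.

The unused gains are the lifts of $\{1,3\}$ on edges of length $1$, and the lifts of $\{2,3\}$ or $\{1,2\}$ on edges of length $2$. Lemma~\ref{flat} with $E=\{1\}$ gives the last ten $C_5$-factors.
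\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Necessity is Lemma~\ref{nec}. The case $m=3$ is settled in \cite{BB,DQS,OO,WCC}. For $m\geq 5$, the main theorem of \cite{OO} leaves only $v=8m$, $r=2$ and $s=4m-3$. This is Lemma~\ref{forty} when $m=5$. When $m\geq 7$, we have $s\geq 2m+4$ and Theorem~\ref{bip} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Lemma~\ref{nec}. The case $n=4$ is contained in Theorem~\ref{four}, and the case $s\geq 2m+4$ in Theorem~\ref{bip}.

So let $n\geq 6$, $s\leq 2m+3$ and $v=mnt$. Then $s<\frac{mn-2}{2}$. By Theorem~\ref{small}, or by Theorem~\ref{bip} when $n\equiv 2\pmod 4$ and $s\geq 2m$, the graph $K_{mn}-I$ has a factorization with exactly $s$ $C_m$-factors and all other factors $C_n$-factors. This proves the case $t=1$. For $t\geq 2$, write $K_v=tK_{mn}\oplus K_{mn:t}$. Use that factorization on each copy of $K_{mn}$, and Theorem~\ref{known}(d) on $K_{mn:t}$.
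\end{proof}

In particular, for every odd $m\geq 7$ the problem is now completely solved when $n$ is a power of $2$. For these $m$, this includes the cases with $n=8$ left open in \cite{WC8}.

We have not obtained a complete solution for all pairs of lengths of different parities. For $m\in\{3,5\}$ and $n\geq 6$ we prove nothing new, since Lemma~\ref{rows} needs long edges and $K_3$ and $K_5$ have none. For $m\geq 7$, Theorems~\ref{main} and~\ref{bip} combine to leave only the cases excepted below.

\begin{thm}
For all positive integers $r,s$, even $n\geq 4$ and odd $m\geq 7$, a solution to $(n,m)$-$\HWP(v;r,s)$ exists if and only if $n\mid v$, $m\mid v$ and $r+s=\frac{v-2}{2}$, except possibly when both $mn\nmid v$ and $s\leq 2m+3$.
\end{thm}

\end{document}
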